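\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hnk}{H_{n,k}}

\title{Cores of Hamming Distance Graphs via Inherited Eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the core of every distance graph of every Hamming scheme. Using vector colorings, Godsil, Roberson, Rooney, \v{S}\'amal and Varvitsiotis proved that the even-weight component $\hnk$ of the distance $k$-graph of the $n$-cube is a core when $k$ is even and $k<n\le 2k-2$. We show that for all even $k\ge2$ and all $n>k$ it fails to be a core exactly when $n=2k$, or $(n,k)=(7,4)$, or $k=2$ and $n$ is a power of two. Over an alphabet of size $q\ge3$, the distance $k$-graph with $1<k<n$ fails to be a core exactly when $(n,q,k)=(5,3,3)$, or $(n,k)=(q+1,q)$ and there is a projective plane of order $q$. Our approach replaces the least eigenspace, which governs vector colorings, by the family of all eigenspaces of the scheme whose restrictions to the core consist of eigenvectors.
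\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{homomorphism} between two graphs is a map of their vertex sets that takes edges to edges, and an \emph{endomorphism} is a homomorphism from a graph to itself. A finite graph is a \emph{core} if all its endomorphisms are automorphisms. Every finite graph $\Gamma$ has a homomorphism onto an induced subgraph which is a core. This subgraph is unique up to isomorphism and is called \emph{the core of $\Gamma$}; see \cite{GR,HT} for background.

In this work we find the cores of the graphs in the Hamming schemes. For $q\ge2$ and $1\le k\le n$, let $H(n,q,k)$ be the graph on $\Z_q^n$ in which two words are adjacent when their Hamming distance is exactly $k$. The graph $H(n,2,k)$ is bipartite, and so has core $K_2$, if $k$ is odd or $k=n$. Otherwise it has two isomorphic components, and we write $\hnk$ for the one formed by the words of even weight.

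Godsil, Roberson, Rooney, \v{S}\'amal and Varvitsiotis \cite{GRRSV} showed that a connected graph is a core if its optimal vector coloring is unique and locally injective. They deduced that $\hnk$ is a core for $k<n\le 2k-2$. They also observed that uniqueness fails for $n=2k-1$ and that $H_{2k,k}$ is never a core, and they found by computation that the core of $H_{7,4}$ is $K_8$. The range $n\ge 2k-1$ was otherwise left open \cite[Section~3.3]{GRRSV}, apart from the halved cubes $H_{n,2}$, whose cores had been determined by Godsil and Royle \cite{GRgeom}. For $n=2k$, Godsil and Newman \cite{GN} proved that $\hnk$ is $n$-colorable only if $n\le8$. Over larger alphabets, Schaefer \cite{Sch} studied the endomorphisms of $H(n,q,1)$ and $H(n,q,n)$.

Optimal vector colorings of $\hnk$ come from its least eigenspace. This makes them hard to use for $n>2k$, where even the least eigenvalue is not known in general \cite{NKZ}. Our idea is to look at all eigenspaces of the scheme together. Call one of them \emph{inherited} if its restriction to the core lies in an eigenspace of the core. The least eigenspace is always inherited. We show that the inherited eigenspaces account for the entire spectrum of the core, and that each of them imposes linear conditions on the neighborhoods in the core. With few exceptions, these conditions force the eigenspace of linear functions to be inherited, and then every endomorphism is an isometry.

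\subsection{Summary of results and organization}

Section~\ref{sec:inherited} develops inherited eigenspaces for arc-transitive graphs. We then give two applications.

\paragraph{The binary Hamming scheme.} In Section~\ref{sec:binary} we extend the theorem of \cite{GRRSV} to all parameters.

\begin{theorem}\label{thm:binary}
Let $k$ be even and $2\le k<n$. The core of $\hnk$ is
\begin{itemize}
\item[$(i)$] $K_n$, if $k=2$ and $n$ is a power of two;
\item[$(ii)$] $K_8$, if $k=4$ and $n\in\{7,8\}$;
\item[$(iii)$] $H_{n-1,k}$, if $n=2k\ge12$;
\item[$(iv)$] $\hnk$ itself, in all other cases.
\end{itemize}
\end{theorem}

\paragraph{Larger alphabets.} In Section~\ref{sec:qary} we settle the remaining Hamming schemes. The eigenvalue estimate needed there is proved in Appendix~\ref{app}.

\begin{theorem}\label{thm:qary}
Let $q\ge3$ and $1\le k\le n$. The core of $H(n,q,k)$ is
\begin{itemize}
\item[$(i)$] $K_q$, if $k=1$ or $k=n$;
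\item[$(ii)$] $K_{q^2}$, if $(n,k)=(q+1,q)$ and a projective plane of order $q$ exists;
\item[$(iii)$] $K_9$, if $(n,q,k)=(5,3,3)$;
\item[$(iv)$] $H(n,q,k)$ itself, in all other cases.
\end{itemize}
\end{theorem}

In particular, $H(q+1,q,q)$ is a core if and only if there is no projective plane of order $q$. The proofs also show that a map preserving one Hamming distance usually preserves all of them (Corollary~\ref{cor:isom}). Bijections with this property were studied in \cite{DK,BD}.

\section{Preliminaries}

\subsection{Definitions and notation}

We write $[n]=\{1,\dots,n\}$, and $e_i$ and $\one$ for the standard basis words and the all-ones word. The indicator of a set or event $F$ is $1_F$. For words $x,y$, let $D(x,y)$ be the set of coordinates where they differ, so that $d(x,y)=|D(x,y)|$. Inner products of functions on a finite set are taken with respect to the uniform probability measure. The \emph{walk operator} of a regular graph is its adjacency matrix divided by its valency, and the eigenvalues of a graph will always be those of its walk operator.

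We use the following standard facts about cores \cite[Chapter 6]{GR}. If $X\subseteq\Gamma$ is a core of $\Gamma$, then there is a \emph{retraction} onto $X$, i.e., a homomorphism $\Gamma\to X$ fixing $X$ pointwise. Two graphs with homomorphisms in both directions have isomorphic cores. In particular, an $r$-colorable graph containing $K_r$ has core $K_r$.

\subsection{Eigenspaces of the Hamming scheme}\label{sec:scheme}

Throughout the paper we set
\[
b=q-1,\qquad z=-1/b,\qquad N=bn,\qquad s=N-qk .
\]
For $0\le j\le n$, let $V_j$ be the span of the real functions $\prod_{i\in J}f_i(x_i)$ on $\Z_q^n$, where $|J|=j$ and each $f_i$ has sum zero. Its complexification is spanned by the characters of $\Z_q^n$ indexed by words of weight $j$. The spaces $V_j$ are mutually orthogonal, they span all functions, and they are pairwise non-isomorphic irreducible modules for the isometry group $S_q\wr S_n$. This group is transitive on the arcs of $H(n,q,k)$.

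The walk operator of $H(n,q,k)$ acts on $V_j$ as the normalized Krawtchouk number
\[
\lambda_n(j,k)=\E\, z^{|J\cap D|},
\]
where $J$ is a fixed $j$-subset and $D$ a uniformly random $k$-subset of $[n]$. We abbreviate it to $\lambda_j$. Note that $\lambda_n(j,k)=\lambda_n(k,j)$, and that $\lambda_0=1$, $\lambda_1=s/N$ and $\lambda_n=z^k$. If $q\ge3$, then $|\lambda_j|<1$ for $j\ge1$, so $H(n,q,k)$ is connected. Taking $k=1$, we see that the combinatorial Laplacian $L$ of $H(n,q,1)$ acts on $V_j$ as $qj$.

We need three identities:
\begin{align}
b(n-j)\lambda_{j+1}&=(s-(b-1)j)\lambda_j-j\lambda_{j-1}&&(1\le j<n),\label{eq:rec}\\
\lambda_{j-1}-\lambda_j&=\frac{qk}{N}\,\lambda_{n-1}(j-1,k-1)&&(j,k\ge1),\label{eq:diff}\\
\lambda_n(j,k)&=z^{j+k-n}\lambda_n(n-j,n-k).\label{eq:reflect}
\end{align}
The first is the usual three-term recurrence (see \cite{BCIM}). The second follows by adding one element to $J$ and conditioning on whether it lies in $D$, and the third by complementing both sets. From \eqref{eq:rec} we get
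\begin{equation}\label{eq:l2}
N\lambda_2=\frac{s(s-b+1)-N}{N-b}=s-\frac{(s+1)(N-s)}{N-b},
\end{equation}
so $\lambda_2=\lambda_1$ if and only if $s=-1$.

For $\hnk$ we restrict all functions to the words of even weight. The characters $\chi_J(x)=(-1)^{\sum_{i\in J}x_i}$ and $\chi_{J'}$ then coincide exactly when $J'$ is $J$ or its complement. Thus the function space is the direct sum of the $V_j$ with $0\le j\le n/2$. These are again pairwise non-isomorphic and irreducible, now for the arc-transitive group generated by even translations and coordinate permutations.

\section{Cores of arc-transitive graphs}\label{sec:inherited}

\subsection{Inherited eigenspaces}

Let $\Gamma$ be a connected graph with at least one edge, and let $G$ be an arc-transitive group of automorphisms of $\Gamma$. Suppose that $\R^{V(\Gamma)}=\bigoplus_j V_j$, where the $V_j$ are pairwise non-isomorphic irreducible $G$-modules and $V_0$ consists of the constants. Then every $G$-invariant subspace is a sum of some of the $V_j$, and the walk operator acts on $V_j$ as a scalar $\lambda_j$.

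Fix a core $X\subseteq\Gamma$ and any homomorphism $\varphi:\Gamma\to X$. For $g\in G$, the map
\[
\sigma_g=(\varphi\circ g)|_X
\]
is an endomorphism of $X$, hence an automorphism. These maps take any vertex of $X$ to any other, so $X$ is regular. It is also connected. We denote its walk operator by $P$, and the $\theta$-eigenspace of $P$ by $U_\theta$.

\begin{defn}
The space $V_j$ is \emph{inherited} by $X$ if $V_j|_X\subseteq U_\theta$ for some $\theta$. We write $T$ for the set of all $j$ such that $V_j$ is inherited.
\end{defn}

The next theorem is the basis for all our results. Part $(iii)$ is the vector coloring argument of \cite{GRRSV} in a different language, and part $(iv)$ is due to Hahn and Tardif \cite{HT}. The use of the maps $\sigma_g$ is standard; see \cite{GR}, and also \cite{MPRR}, which gives other spectral restrictions on cores of cubelike graphs. The additional information that we exploit is in part $(ii)$.

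\begin{theorem}\label{thm:inherit}
In the above setting the following hold.
\begin{itemize}
\item[$(i)$] If $V_j|_X\subseteq U_\theta$, then $\theta=\lambda_j$.
\item[$(ii)$] Let $W_\theta$ be the sum of the $V_j$ with $j\in T$ and $\lambda_j=\theta$. Then $f\circ\varphi\in W_\theta$ for all $f\in U_\theta$, and $W_\theta|_X=U_\theta$. In particular, the eigenvalues of $X$ are the numbers $\lambda_j$ with $j\in T$.
\item[$(iii)$] If $\lambda_j$ is the least eigenvalue of $\Gamma$, then $j\in T$.
\item[$(iv)$] All fibers of $\varphi$ have the same size.
\end{itemize}
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_d$ be an orthonormal basis of $V_j$. The kernel $\sum_r f_r(x)f_r(y)$ is $G$-invariant. It therefore equals some $c>0$ on the diagonal and is constant on edges, where its value is $\lambda_jc$ by the eigenvalue equation. Restricting the $f_r$ to $X$ gives
\begin{equation}\label{eq:rayleigh}
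\sum_r\langle f_r,(P-\lambda_jI)f_r\rangle_X=0,\qquad \sum_r\langle f_r,f_r\rangle_X=c.
\end{equation}
This proves $(i)$.

For $(ii)$, consider the span of the functions $f\circ\varphi\circ g$ with $f\in U_\theta$ and $g\in G$. It is $G$-invariant, so it is a sum of some of the $V_j$. On the other hand, $(f\circ\varphi\circ g)|_X=f\circ\sigma_g$ lies in $U_\theta$. Hence every $V_j$ in this sum restricts into $U_\theta$, and by $(i)$ the span is contained in $W_\theta$. As $f\mapsto f\circ\sigma_g$ is a bijection of $U_\theta$, we also get $W_\theta|_X=U_\theta$.

If $\lambda_j$ is least, then $P-\lambda_jI$ is positive semidefinite by $(ii)$. By \eqref{eq:rayleigh} it annihilates each $f_r|_X$, which gives $(iii)$. Lastly, $(ii)$ shows that $f\circ\varphi$ has mean zero whenever $f$ does, and this is equivalent to $(iv)$.
\end{proof}

\subsection{A sufficient condition for Hamming distance graphs}

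From now on $\Gamma$ is $\hnk$, or $H(n,q,k)$ with $q\ge3$, and we keep the notation $X,\varphi,P,U_\theta,T$. We regard $\varphi$ as an endomorphism of $\Gamma$ and write $\varphi_i(x)$ for the $i$-th symbol of $\varphi(x)$.

\begin{lemma}\label{lem:linear}
Suppose that $k<n$, and that $n\ge5$ if $q=2$. If $f\circ\varphi\in V_1$ for all $f\in V_1$, then $\varphi$ preserves all Hamming distances, and so $X=\Gamma$. The hypothesis on $\varphi$ holds whenever $1\in T$ and $\lambda_j\neq\lambda_1$ for all $j\ne1$.
\end{lemma}

\begin{proof}
For each coordinate $i$ and symbol $a$, the indicator of $\{\varphi_i=a\}$ lies in $1/q+V_1$. We claim that it depends on only one coordinate. On $\Z_q^n$, a sum of two or more nonconstant functions of different coordinates takes at least three values, which proves the claim for $q\ge3$. For $\hnk$, write $(-1)^{\varphi_i}=\sum_lc_l\chi_{\{l\}}$ and square. Since the characters of weight two are distinct and nontrivial for $n\ge5$, we get $c_lc_{l'}=0$ for $l\ne l'$.

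Thus $\{\varphi_i=a\}$ has the form $\{x_l=a'\}$. For fixed $i$ these sets are disjoint, so $l=\pi(i)$ does not depend on $a$, and $\varphi_i(x)$ is obtained from $x_{\pi(i)}$ by a permutation of the symbols. As $\varphi$ is a homomorphism, $|\pi^{-1}(D)|=k$ for every $k$-set $D$. Since $0<k<n$, all fibers of $\pi$ have the same size, so $\pi$ is a permutation. The last sentence of the lemma follows from Theorem~\ref{thm:inherit}~$(ii)$.
\end{proof}

\section{Cores in the binary Hamming scheme}\label{sec:binary}

In this section $\Gamma=\hnk$ with $k$ even, so $s=n-2k$. We write $\rho=\lambda_1=s/n$.

\subsection{Eigenvalue estimates}

For $1\le M\le n/2$, put $r=1-2M/n$ and $a_i=\lambda_n(i,M)$. Then \eqref{eq:rec} reads
\begin{equation}\label{eq:brec}
(n-i)a_{i+1}+ia_{i-1}=nra_i,
\end{equation}
and the first values are
\begin{equation}\label{eq:first}
a_0=1,\quad a_1=r,\quad a_2=\frac{nr^2-1}{n-1},\quad a_3=\frac{r(n^2r^2-3n+2)}{(n-1)(n-2)}.
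\end{equation}
For $1\le i<M$ we have $nr+i<n-i$, and therefore
\begin{equation}\label{eq:contract}
|a_{i+1}|\le\kappa_i\max\{|a_i|,|a_{i-1}|\}\quad\text{for some }\kappa_i<1.
\end{equation}
This yields a strict form of a known inequality (see \cite{BCIM}).

\begin{lemma}\label{lem:beig}
Let $2\le j\le n/2$. If $s\ne0$, then $|\lambda_j|<|\rho|$, except that $\lambda_2=-1/n$ when $|s|=1$. If $s=0$, then $\lambda_2=-1/(n-1)$ and $|\lambda_j|<1/(n-1)$ for $j\ge3$.
\end{lemma}

\begin{proof}
Let $k'=\min\{k,n-k\}$, $m=\min\{j,k'\}$ and $M=\max\{j,k'\}$. As $\lambda_n(j,k)=(-1)^j\lambda_n(j,n-k)$, we have $|\lambda_j|=|a_m|$, and $0\le r\le|\rho|<1$. If $m=1$, then $M>k'$ and $a_1=r<|\rho|$. Let $m\ge2$. If $|s|\ge2$, then $|a_2|\le\max\{r^2,1/(n-1)\}<|\rho|$. If $|s|\le1$, then $m=j$, and $\lambda_2=a_2$ equals $-1/n$ for $|s|=1$ and $-1/(n-1)$ for $s=0$. In each case \eqref{eq:contract} gives the claim for $m\ge3$.
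\end{proof}

Now assume that $n>2k$. We call an index $j$ \emph{critical} if $2\le j\le n/2$ and $\lambda_{n-2}(j-1,k-1)=0$. The name is explained by the identity
\begin{equation}\label{eq:diff2}
\lambda_n(j-1,k)-\lambda_n(j+1,k)=\frac{4k(n-k)}{n(n-1)}\,\lambda_{n-2}(j-1,k-1).
\end{equation}
It holds for all $1\le j,k\le n-1$, since adding two elements to $J$ changes $(-1)^{|J\cap D|}$ precisely when $D$ contains exactly one of them.

\begin{lemma}\label{lem:critical}
Let $k\ge4$. If $s=1$ there is no critical index, and if $s\in\{2,3\}$ there is at most one. If $s\ge4$, then every critical index $j$ satisfies
\[
\lambda_j\le\frac{k-1}{3k+1}\,\rho .
\]
\end{lemma}

\begin{proof}
An index $j$ with $2\le j\le n/2$ is critical exactly when the coefficient of $y^{j-1}$ in
\[
(1-y)^{k-1}(1+y)^{n-k-1}=(1-y^2)^{k-1}(1+y)^s
\]
vanishes. For $s\le3$ only exponents up to $k$ are relevant. Put $c_i=\binom{k-1}{i}$. Up to sign, the coefficients of $y^{2i}$ and $y^{2i+1}$ for $s=1,2,3$ are respectively
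\[
(c_i,\ c_i),\qquad(c_i-c_{i-1},\ 2c_i),\qquad(c_i-3c_{i-1},\ 3c_i-c_{i-1}).
\]
The ratio $c_i/c_{i-1}=(k-i)/i$ is strictly decreasing, and it is at least $1$ for $i\le k/2$. This proves the claims for $s\le3$.

Let $s\ge4$, so that $n\ge12$, and let $j$ be critical. Put $m=\min\{j,k\}$ and $M=\max\{j,k\}$. Then $\lambda_j=a_m$ and $0\le r\le\rho$. By symmetry and \eqref{eq:diff2} we have $a_{m-1}=a_{m+1}$, so \eqref{eq:brec} with $i=m$ gives $a_{m-1}=ra_m$. Substituting this in \eqref{eq:brec} with $i=m-1$, we get
\begin{equation}\label{eq:crit}
\bigl(n(1-r^2)-m+1\bigr)a_m=-(m-1)a_{m-2}.
\end{equation}
As $n(1-r^2)=2M(1+r)$ and $m\le k\le M$, the coefficient on the left is at least $k+1+2kr$. If $m\le3$, then $a_m\le0$ and we are done.

Suppose that $m\ge4$. By \eqref{eq:first}, both $a_2$ and $a_3$ lie in $[-1/(n-1),r^2]$. For the lower bound on $a_3$, note that $r(3n-n^2r^2)\le2\sqrt n\le n-2$. Hence $|a_{m-2}|\le\max\{r^2,1/(n-1)\}$ by \eqref{eq:contract}. The result now follows from \eqref{eq:crit} and the inequalities
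\[
\frac{r^2}{k+1+2kr}\le\frac{r}{3k+1}\le\frac{\rho}{3k+1},\qquad
\frac1{(n-1)(k+1)}\le\frac{\rho}{3k+1},
\]
the last of which holds because $\rho\ge4/n\ge3/(n-1)$.
\end{proof}

\subsection{The range $n>2k$}

Assume that $n>2k$. We first determine what an inherited eigenspace says about a neighborhood in $X$. Fix $u\in X$, let $v$ be a uniformly random neighbor of $u$ in $X$, and let $\xi_i$ be the indicator of $i\in D(u,v)$. Define
\[
p_i=\E\xi_i,\qquad p_{il}=\E\xi_i\xi_l,\qquad w_i=w_i(u)=p_i-k/n,\qquad \|w\|^2=\sum_iw_i^2.
\]
Then $\sum_iw_i=0$, and the functions $\chi_i(x)=(-1)^{x_i}$ satisfy
\begin{equation}\label{eq:Pchi}
(P\chi_i)(u)=(\rho-2w_i(u))\chi_i(u).
\end{equation}
The first part of the next lemma is analogous to Lloyd's theorem on perfect codes, in that it forces integer zeros of a Krawtchouk polynomial when $1\notin T$. The second part saves us from having to find those zeros.

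\begin{lemma}\label{lem:local}
Let $j\in T$ with $j\ge2$. If $j$ is not critical, then $1\in T$. If $j$ is critical, then for every $u\in X$ we have
\[
\|w\|^2\le B:=\frac{(n-k)(n-k-1)}{(n-1)(n-2)}.
\]
\end{lemma}

\begin{proof}
The eigenvalue equation for $\chi_J|_X$ at $u$ says that
\begin{equation}\label{eq:design}
\E(-1)^{|J\cap D(u,v)|}=\lambda_j\quad\text{for every $j$-set }J.
\end{equation}
Fix distinct coordinates $i,i'$. Subtract the equations for $J'\cup\{i\}$ and $J'\cup\{i'\}$, and average over the $(j-1)$-sets $J'$ avoiding $i$ and $i'$. Only neighbors with $\xi_i\ne\xi_{i'}$ contribute, and each of these differs from $u$ in $k-1$ of the other coordinates. Thus
\[
(p_i-p_{i'})\,\lambda_{n-2}(j-1,k-1)=0.
\]
If $j$ is not critical, then $w(u)=0$ for all $u$, and $1\in T$ by \eqref{eq:Pchi}.

Let $j$ be critical. For distinct $i,i',l,l'$, take the alternating sum of \eqref{eq:design} over the four sets obtained from a $(j-2)$-set avoiding these coordinates by adding one of $i,i'$ and one of $l,l'$. Averaging as before gives
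\begin{equation}\label{eq:second}
\E\bigl[(\xi_i-\xi_{i'})(\xi_l-\xi_{l'})\bigr]\,\lambda_{n-4}(j-2,k-2)=0.
\end{equation}
The second factor is nonzero. Indeed, put $c_h=\lambda_{n-2}(h,k-1)$, so that $c_{j-1}=0$. If the factor vanished, then $c_{j-2}=c_j$ by \eqref{eq:diff2}, and the recurrence at $j-1$ would make both zero. Running the recurrence backwards would give $c_0=0$, which is false.

By \eqref{eq:second}, the difference $p_{il}-p_{i'l}$ does not depend on $l\notin\{i,i'\}$. Since $\sum_{l\ne i}p_{il}=(k-1)p_i$, it equals $\alpha(p_i-p_{i'})$, where $\alpha=(k-1)/(n-2)<1/2$. Hence $p_{il}-\alpha(p_i+p_l)$ is the same for all pairs, and summing over $l$ once more gives
\[
p_{il}=\alpha\Bigl(p_i+p_l-\frac{k}{n-1}\Bigr)\qquad(i\ne l).
\]
The random variable $Y=\sum_iw_i\xi_i$ has mean $\|w\|^2$. Using $\sum_iw_i=0$ and $p_i\le1$, we find that
\[
\|w\|^4\le\E Y^2=(1-2\alpha)\sum_iw_i^2p_i+\frac{\alpha k}{n-1}\|w\|^2
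\le\Bigl(1-2\alpha+\frac{\alpha k}{n-1}\Bigr)\|w\|^2 .
\]
The factor in parentheses equals $B$.
\end{proof}

If all nonzero indices in $T$ are critical, then by \eqref{eq:Pchi} the functions $\chi_i$ are approximate eigenvectors of $X$ for the value $\rho$. But by Lemma~\ref{lem:critical}, $X$ should have no eigenvalue near $\rho$. The proof of the next theorem makes this precise.

\begin{theorem}\label{thm:long}
Let $n>2k$, and if $k=2$ assume that $n$ is not a power of two. Then $X=\Gamma$ and $\varphi$ preserves all Hamming distances.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:linear} and \ref{lem:beig} it suffices to prove that $1\in T$. Suppose not. By Lemma~\ref{lem:local}, every element of the nonempty set $T\setminus\{0\}$ is critical. If this set has just one element, then the connected regular graph $X$ has two eigenvalues, and so it is complete.

For $k=2$ the only possible critical index is $n/2$, with eigenvalue $-1/(n-1)$. Then $X\cong K_n$, and $n$ divides $2^{n-1}$ by Theorem~\ref{thm:inherit}~$(iv)$. This was excluded, so $k\ge4$.

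Let $\theta$ be the largest eigenvalue of $X$ other than $1$. The operator $(I-P)(\theta I-P)$ is positive semidefinite. Using \eqref{eq:Pchi} and $n(1-\rho)=2k$, and averaging over $u\in X$, we get
\begin{align*}
0&\le\sum_i\langle(I-P)\chi_i,(\theta I-P)\chi_i\rangle_X\\
&=\E_u\sum_i(1-\rho+2w_i)(\theta-\rho+2w_i)=2k(\theta-\rho)+4\,\E_u\|w\|^2.
\end{align*}
By Lemma~\ref{lem:local} this implies that
\begin{equation}\label{eq:gap}
k(\rho-\theta)\le2B=\frac{2(k+s)(k+s-1)}{(n-1)(n-2)}.
\end{equation}

Suppose that $s\le3$. By Lemma~\ref{lem:critical}, $s\in\{2,3\}$ and $X$ is complete. Its vertices are equidistant points of $\R^n$, so $|X|\le n+1$ and $\theta\le-1/n$. The left side of \eqref{eq:gap} is then at least $k(s+1)/(2k+s)>1$. The right side is less than $1$ because $k\ge4$, a contradiction.

Suppose that $s\ge4$, and put $c=k(k+1)/(3k+1)$. Lemma~\ref{lem:critical} and \eqref{eq:gap} give
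\begin{equation}\label{eq:final}
cs\,\frac{(n-1)(n-2)}{n}\le(k+s)(k+s-1).
\end{equation}
For $k=s=4$ this reads $2200/39\le56$, which is false. In general $(n-1)(n-2)/n>n-3$, so \eqref{eq:final} implies that
\[
h(s):=cs(2k+s-3)-(k+s)(k+s-1)<0.
\]
As $c>(2k+1)/6\ge3/2$, the coefficients of $s^2$ and $s$ in $h$ are positive, so $h$ is increasing for $s>0$. For $k=4$ we have $h(5)=64/13>0$, and for $k\ge6$ we have $h(4)>(5k^2-13k-34)/3>0$. This contradiction completes the proof.
\end{proof}

\subsection{The cases $n=2k$ and $n=2k-1$}

The words of $H_{2k,k}$ ending in $0$ induce a copy of $H_{2k-1,k}$. Since $x$ and $x+\one$ have the same neighbors, replacing each word ending in $1$ by its complement is a retraction onto this copy. Hence the two graphs have the same core.

\begin{theorem}\label{thm:middle}
For even $k\ge6$, the graph $H_{2k-1,k}$ is a core.
\end{theorem}

\begin{proof}
We work in $\Gamma=\hnk$ with $n=2k\ge12$, and must show that $|X|\ge2^{n-2}$. By Lemma~\ref{lem:beig}, the least eigenvalue occurs only on $V_2$. By Theorem~\ref{thm:inherit}, the functions $f_{il}=(-1)^{\varphi_i+\varphi_l}$ with $i\ne l$ lie in $V_2$. Extend them to $\Z_2^n$ as linear combinations of characters of weight two. The relations $f_{il}^2=1$ and $f_{hi}f_{hl}=f_{il}$ persist, because characters of weight at most four remain distinct on the even words.

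Fix $x\in\Z_2^n$, and let $A_{il}$ be the set of coordinates $c$ with $f_{il}(x+e_c)=-f_{il}(x)$. The equation $Lf_{il}=4f_{il}$ gives $|A_{il}|=2$, and we have $A_{1i}\mathbin{\triangle}A_{1l}=A_{il}$. So $A_{12},\dots,A_{1n}$ are distinct, pairwise intersecting $2$-sets. There are more than three of them, so they share an element. Consequently $A_{il}=\{\pi(i),\pi(l)\}$ for a permutation $\pi$ of $[n]$. Writing $\tau_x=\pi^{-1}$, we see that adding $e_c$ to $x$ changes the sign of $f_{il}$ exactly when $\tau_x(c)\in\{i,l\}$.

We claim that $\tau_x$ does not depend on $x$. Clearly $\tau_{x+e_c}(c)=\tau_x(c)$. For $c'\ne c$, compare the two paths of length two from $x$ to $x+e_c+e_{c'}$. They show that the $2$-sets
\[
\{\tau_x(c),\tau_{x+e_c}(c')\}\quad\text{and}\quad\{\tau_x(c'),\tau_{x+e_{c'}}(c)\}
\]
separate the same pairs $\{i,l\}$. As $n>4$ these sets are equal, and so $\tau_{x+e_c}(c')=\tau_x(c')$. This proves the claim.

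It follows that $f_{il}=\pm\chi_{\{\pi(i),\pi(l)\}}$ for a fixed permutation $\pi$. Thus $\varphi(x)=\varphi(y)$ implies $y\in\{x,x+\one\}$, and $|X|\ge2^{n-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Cases $(i)$ and $(ii)$ are known \cite{GRgeom,GRRSV}, and are quickly verified. If $k=2$ and $n=2^m$, the words $e_1+e_i$ form an $n$-clique. To get an $n$-coloring, label the coordinates bijectively by $\Z_2^m$ and color each word by the sum of the labels in its support. In $H_{7,4}$, the even words of the Hamming code form an $8$-clique. Color each word by the pair $\{c,c+\one\}$, where $c$ is the nearest Hamming codeword. This uses eight colors, and words of the same color have distance at most $2$ or at least $5$. So $H_{7,4}$, and with it $H_{8,4}$, has core $K_8$.

Since $H_{3,2}=K_4$, Theorem~\ref{thm:middle} covers the remaining cases with $n\in\{2k-1,2k\}$, and Theorem~\ref{thm:long} covers those with $n>2k$. The range $n\le2k-2$ is the result of \cite{GRRSV}. In our terms, the least eigenvalue then occurs only on $V_1$ by Lemma~\ref{lem:beig}, so $1\in T$ and Lemma~\ref{lem:linear} applies.
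\end{proof}

\section{Cores in Hamming schemes with $q\ge3$}\label{sec:qary}

In this section $\Gamma=H(n,q,k)$ with $q\ge3$.

\subsection{Complete cores}

Recall that a projective plane of order $q$ exists if and only if there is a set of $q^2$ words in $\Z_q^{q+1}$ that shows each pair of symbols exactly once in each pair of coordinates, i.e., an orthogonal array of strength two and index one.

\begin{lemma}\label{lem:complete}
In cases $(i)$--$(iii)$ of Theorem~\ref{thm:qary}, the core is as stated.
\end{lemma}

\begin{proof}
For $k=1$ the multiples of $e_1$ form a $q$-clique, and the sum of the coordinates is a $q$-coloring. For $k=n$ use the constant words and the first coordinate.

In case $(ii)$, two words of the orthogonal array agree in at most one position. Each word has $(q+1)(q-1)$ agreements with the other $q^2-1$ words in total, so the array is a clique. The first two coordinates give a $q^2$-coloring.

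In case $(iii)$, the code $C$ spanned by $(1,0,1,1,0)$ and $(0,1,1,2,0)$ has all nonzero weights equal to $3$, so it is a $9$-clique. Let $F$ consist of the zero word, the ten words $\pm e_i$, and the sixteen words in $\{\pm1\}^5$ with an even number of entries $-1$. (This is modeled on the familiar decomposition $27=1+10+16$ of the Schl\"afli graph.) No two words of $F$ are at distance $3$. Hence the nine independent sets $F+c$ with $c\in C$ are disjoint, and they cover all $243$ words.
\end{proof}

\subsection{Coordinates of the core are constant or balanced}

A coordinate is \emph{balanced} on $X$ if all $q$ symbols occur there equally often. The next lemma plays the role that Lemma~\ref{lem:local} had in the binary case.

\begin{lemma}\label{lem:balanced}
There is an eigenvalue $\theta\ne1$ of $X$ with $V_1|_X\subseteq U_1+U_\theta$. Moreover, each coordinate is either constant or balanced on $X$.
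\end{lemma}

\begin{proof}
Let $j_0$ be the least nonzero element of $T$, and put $\theta=\lambda_{j_0}$. Consider $j\in T$ with $\lambda_j\notin\{1,\theta\}$. Then $j>j_0$ and $V_j|_X\perp V_{j_0}|_X$, so any product of a character of weight $j$ and one of weight $j_0$ sums to zero over $X$.

Every word of weight $j-1$, $j$ or $j+1$ is at distance $j_0$ from a word of weight $j$. To see this, correct the weight by changing at most one entry, and make the remaining changes by replacing other nonzero entries with different nonzero symbols. Here we use $q\ge3$. Thus all characters of these three weights sum to zero over $X$, and consequently $V_1|_X\perp V_j|_X$. The first claim now follows from Theorem~\ref{thm:inherit}~$(ii)$.

Fix a coordinate $i$, and let $\mu(a)$ be the proportion of words of $X$ having the symbol $a$ there. By the first claim, $1_{\{x_i=a\}}-\mu(a)$ restricts to an element of $U_\theta$. So if $v$ is a random neighbor in $X$ of $u\in X$, then
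\begin{equation}\label{eq:mu}
\Pr[v_i=a]=(1-\theta)\mu(a)\qquad\text{for }a\ne u_i.
\end{equation}
Next let $j$ be the smallest index at which the least eigenvalue of $\Gamma$ occurs. Then $j\in T$, and $\lambda_{n-1}(j-1,k-1)\ne0$ by \eqref{eq:diff}. For $a,a'\ne u_i$ define
\[
f(x)=\bigl(1_{\{x_i=a\}}-1_{\{x_i=a'\}}\bigr)\,\E_J\, z^{|J\cap D(u,x)|},
\]
where $J$ is a random $(j-1)$-subset of $[n]\setminus\{i\}$. This function lies in $V_j$ and vanishes at $u$. Therefore
\[
0=(Pf)(u)=\bigl(\Pr[v_i=a]-\Pr[v_i=a']\bigr)\lambda_{n-1}(j-1,k-1).
\]
By \eqref{eq:mu}, $\mu$ is constant on $\Z_q\setminus\{u_i\}$. If $u_i$ takes two different values as $u$ ranges over $X$, then $\mu$ is constant, again because $q\ge3$.
\end{proof}

In particular, if $X$ has no constant coordinate, then $1\in T$.

\subsection{Cores that inherit the linear functions}

To use Lemma~\ref{lem:linear} we must know when $\lambda_1$ is repeated. The following estimate, proved in Appendix~\ref{app}, suffices. Related inequalities for $s<0$ appear in \cite{BCIM}. Let
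\[
\mathcal E=\{(3,3,2),\ (4,3,2),\ (3,4,2),\ (4,3,3),\ (5,3,3)\}.
\]

\begin{lemma}\label{lem:qeig}
If $2\le k<n$ and $(n,q,k)\notin\mathcal E$, then $N|\lambda_j|<\max\{|s|,1\}$ for $3\le j\le n$.
\end{lemma}

When $s=-1$ we have $\lambda_1=\lambda_2$, and we need a fact about sets of low degree. A function has \emph{degree at most $d$} if it lies in $V_0+\dots+V_d$. A \emph{subcube of codimension $d$} is the set of words with prescribed symbols in $d$ given coordinates. The bound below is a standard one of Schwartz--Zippel type; we include the proof for the sake of the equality case.

\begin{lemma}\label{lem:subcube}
If $F\subseteq\Z_q^n$ is nonempty and $1_F$ has degree at most $d\le n$, then $|F|\ge q^{n-d}$. If equality holds, then $F$ is a subcube of codimension $d$.
\end{lemma}

\begin{proof}
We use induction on $n$, the cases $d=0$ and $d=n$ being trivial. Split $F$ into slices $F_a\subseteq\Z_q^{n-1}$ according to the last symbol. Their indicators have degree at most $d$, and the differences of these indicators have degree at most $d-1$. If some slice is empty, then each nonempty slice has degree at most $d-1$ and size at least $q^{n-d}$, and both claims follow.

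Otherwise every slice has size at least $q^{n-1-d}$, which gives the bound. In the case of equality, the slices are subcubes of codimension $d$ whose indicators have the same component in $V_d$. For the subcube $\{x_i=a_i\text{ for }i\in J\}$ this component is $\prod_{i\in J}(1_{\{x_i=a_i\}}-1/q)$. As $q\ge3$, it attains its largest absolute value exactly on the subcube. So all the slices coincide.
\end{proof}

\begin{theorem}\label{thm:reduced}
Let $2\le k<n$ and $1\in T$. Then either we are in case $(ii)$ of Theorem~\ref{thm:qary}, or $X=\Gamma$. In the latter case $\varphi$ preserves all Hamming distances, provided that $(n,q,k)$ is not $(4,3,2)$ or $(3,4,2)$.
\end{theorem}

\begin{proof}
We begin with the triples in $\mathcal E$. The triple $(4,3,3)$ belongs to case $(ii)$. For $(5,3,3)$ we have $1\notin T$, as $\lambda_1=1/10$ is not an eigenvalue of $K_9$. For $(4,3,2)$ and $(3,4,2)$, the sequence $(\lambda_1,\dots,\lambda_n)$ is $(\frac14,-\frac18,-\frac18,\frac14)$ and $(\frac19,-\frac5{27},\frac19)$, respectively, so $\Gamma$ is strongly regular. Roberson \cite{Rob} proved that a strongly regular graph is a core or has a complete core. Since $X$ has the eigenvalue $\lambda_1\in(0,1)$, it is not complete, and so $X=\Gamma$. For $(3,3,2)$ the sequence is $(0,-\frac14,\frac14)$, and we include this triple in the case $s=0$ below.

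If $s\notin\{0,-1\}$, then $\lambda_j\ne\lambda_1$ for $j\ne1$ by \eqref{eq:l2} and Lemma~\ref{lem:qeig}, and Lemma~\ref{lem:linear} applies.

\smallskip
\emph{The case $s=0$.} Here $\lambda_1=0$ and $\lambda_2=-1/(N-b)$, so the least eigenvalue occurs only on $V_2$. By Theorem~\ref{thm:inherit}, composition with $\varphi$ preserves $V_2$. Every character of weight one is a product of two characters of weight two. Hence for $f\in V_1$ the function $f\circ\varphi$ has degree at most four, and as $1\in T$ it lies in the $0$-eigenspace of $\Gamma$. By \eqref{eq:rec},
\[
b(n-2)\lambda_3=-2(b-1)\lambda_2\ne0,
\]
and if $n\ge4$, then
\[
b(n-3)\lambda_4=3\lambda_2\Bigl(\frac{2(b-1)^2}{b(n-2)}-1\Bigr).
\]
This is also nonzero, since $2(b-1)^2=b(n-2)$ forces $b=2$ and $n=3$. Thus $f\circ\varphi\in V_1$, and Lemma~\ref{lem:linear} applies.

\smallskip
\emph{The case $s=-1$.} Now the least eigenspace is $V_1+V_2$. Both summands are inherited, and composition with $\varphi$ preserves their sum. For a word $x$ and $i\ne l$, the indicator of
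\[
C_{il}(x)=\{y:\varphi_i(y)=\varphi_i(x),\ \varphi_l(y)=\varphi_l(x)\}
\]
therefore lies in $q^{-2}+V_1+V_2$. By Lemma~\ref{lem:subcube}, $C_{il}(x)$ is a subcube of codimension two. Let $A_i(x)$ be the set of coordinates $c$ such that some change of $x$ in coordinate $c$ alone changes $\varphi_i(x)$. Then $A_i(x)\cup A_l(x)$ is the pair of coordinates fixed by $C_{il}(x)$.

Suppose that $|A_i(x)|=2$ for some $i$ and $x$. Then the subcubes $C_{il}(x)$ with $l\ne i$ coincide, so $\varphi$ has a fiber of size $q^{n-2}$, and $|X|=q^2$. The functions in $V_1+V_2$ have mean zero on $X$, so $X$ is an orthogonal array of strength two. It follows that restriction to $X$ preserves inner products on $V_0+V_1$, whence $1+bn\le q^2$, i.e., $n\le q+1$. But $s=-1$ means that $n=q(n-k)+1$. So $(n,k)=(q+1,q)$, and $X$ yields a projective plane of order $q$.

Otherwise, for each $x$ the sets $A_i(x)$ are distinct singletons. Any change of $x$ in the coordinate belonging to $A_i(x)$ leaves $C_{il}(x)$ without altering $\varphi_l$, so it alters $\varphi_i$. Hence each word of $F=\{\varphi_i=a\}$ has exactly $b$ neighbors outside $F$ in $H(n,q,1)$. The function $f=1_F-1/q\in V_1+V_2$ thus satisfies
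\[
\langle f,Lf\rangle=b/q=q\langle f,f\rangle.
\]
As $L$ acts as $q$ on $V_1$ and as $2q$ on $V_2$, we get $f\in V_1$. Lemma~\ref{lem:linear} completes the proof.
\end{proof}

\subsection{Cores with constant coordinates}

It remains to show that for $k\ge2$ constant coordinates occur only in $H(5,3,3)$.

\begin{proof}[Proof of Theorem~\ref{thm:qary}]
By Lemma~\ref{lem:complete} we may assume that $2\le k<n$, and we must show that $X=\Gamma$ outside cases $(ii)$ and $(iii)$. Let $t$ be the number of coordinates that are constant on $X$. If $t=0$, then Lemma~\ref{lem:balanced} and Theorem~\ref{thm:reduced} give the result.

Let $t\ge1$ and $n'=n-t$. The words agreeing with $X$ in the constant coordinates induce a graph $\Gamma'\cong H(n',q,k)$, and $X$ is also a core of $\Gamma'$. We use primes for objects associated with $\Gamma'$. By Lemma~\ref{lem:balanced} we have $1\in T'$. By Lemma~\ref{lem:complete} and Theorem~\ref{thm:reduced}, one of the following holds:
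\begin{itemize}
\item[(a)] $n'>k$ and $X=\Gamma'$;
\item[(b)] $n'=k$ and $X\cong K_q$;
\item[(c)] $(n',k)=(q+1,q)$ and $X\cong K_{q^2}$.
\end{itemize}

In case (a), take $x\in\Gamma'$, change it in one of the constant coordinates, and let $x'$ be the image of the resulting word under a retraction onto $\Gamma'$. Then $d(x',y)=k$ for all $y\in\Gamma'$ with $d(x,y)=k-1$. In particular $x'_i\ne x_i$ for some $i$. Since $k\ge2$ and $q\ge3$, there are two such words $y,y'$ that differ only in coordinate $i$, with $y_i=x_i'$ and $y'_i\notin\{x_i,x_i'\}$. Their distances from $x'$ differ, a contradiction.

So $X$ is complete. Put $\theta=-1/(|X|-1)$ and let $j\in T\setminus\{0\}$, so that $\lambda_j=\theta$. The restriction of $V_j$ to $\Gamma'$ contains $V_l'$ whenever
\begin{equation}\label{eq:range}
\max\{0,j-t\}\le l\le\min\{j,n'\}.
\end{equation}
By Theorem~\ref{thm:inherit}~$(i)$ for $\Gamma'$, all these $l$ have $\lambda_l'=\theta$. If $j<n$, the range \eqref{eq:range} contains at least two consecutive integers. In case (b) this is impossible, as the numbers $\lambda_l'=z^l$ are distinct. In case (c) we have
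\[
\lambda_l'=z^l\Bigl(1-\frac{ql}{q+1}\Bigr).
\]
Consecutive terms have opposite signs except for $\lambda_1'=\lambda_2'$, so $j<n$ forces $j=2$ and $t=1$. Thus either $T=\{0,n\}$, or we are in case (c) with $t=1$ and $T$ is $\{0,2\}$ or $\{0,2,n\}$.

Let $F$ be a fiber of $\varphi$. If $T=\{0,n\}$, then $1_F\in1/|X|+V_n$. Summing over $q$ words that differ in one given coordinate shows that $q/|X|$ is an integer. Then $X\cong K_q$ and $z^k=\lambda_n=\theta=z$, contrary to $k\ge2$. If $T=\{0,2\}$, then $L1_F=2q(1_F-q^{-2})$, which is impossible because the left side is integer valued. Therefore $T=\{0,2,n\}$ and $z^q=-1/(q^2-1)$. This gives $(q-1)^{q-1}=q+1$, so $q=3$ and $(n,q,k)=(5,3,3)$.
\end{proof}

When $X=\Gamma$, the map $\varphi$ in the above proofs is an arbitrary endomorphism. We have therefore also proved the following.

\begin{corollary}\label{cor:isom}
Let $\Gamma$ be a graph in case $(iv)$ of Theorem~\ref{thm:binary} or of Theorem~\ref{thm:qary}, other than $H_{2k-1,k}$, $H(4,3,2)$ and $H(3,4,2)$. Then every map $V(\Gamma)\to V(\Gamma)$ that preserves Hamming distance $k$ preserves all Hamming distances.
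\end{corollary}

\appendix
\section{Eigenvalue computations for $q\ge3$}\label{app}

Here we prove Lemma~\ref{lem:qeig}. Put $m=n-k$, so that $s=qm-n=bm-k$, and write $\Lambda_j=\Lambda(j,k)=N\lambda_n(j,k)$. Thus $\Lambda_1=s$, and the required bound is
\begin{equation}\label{eq:goal}
|\Lambda_j|<\max\{|s|,1\}.
\end{equation}
Steps 1--3 hold for all $k\ge1$, including the triples in $\mathcal E$.

\paragraph{Step 1: if $m\ge2$, then $|\Lambda_2|<\max\{|s|,2\}$.} We use \eqref{eq:l2} and $s\ge2q-n$. If $s\ge0$, then $\Lambda_2<s$, while $\Lambda_2>-2$ is equivalent to $s(b-1-s)<b(n-2)$. This is clear for $s\ge b-1$, and otherwise it follows from $s<b$ and $b-1-s\le n-q-2$. If $s<0$, then $\Lambda_2\ge s$, with equality only for $s=-1$. Also $\Lambda_2<|s|$, because $|s|\le n-2q$ gives $|s|+b-1\le N-b$.

\paragraph{Step 2: \eqref{eq:goal} holds for $3\le j\le\min\{k,m\}+1$.} By \eqref{eq:rec},
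\begin{equation}\label{eq:kappa}
|\Lambda_{i+1}|\le\kappa_i\max\{|\Lambda_i|,|\Lambda_{i-1}|\},\qquad
\kappa_i=\frac{\max\{s-(b-2)i,\ bi-s\}}{b(n-i)}.
\end{equation}
The first term in the numerator is less than $b(n-i)$ for $i\le k$, and the second is at most $n-i$ for $i\le m$. So for $i\le\min\{k,m\}$ we have $\kappa_i<1$, and even $\kappa_i\le1/2$ if $|s|\le1$. The claim follows from Step 1 by induction.

\paragraph{Step 3: the range $j\le m$.} Steps 1 and 2 show that
\begin{equation}\label{eq:weak}
|\Lambda(j,k)|\le\max\{|N-qk|,2\}
\end{equation}
for $1\le j\le\min\{k,m\}$. If $k<j\le m$, then symmetry gives $|\Lambda(j,k)|\le\max\{|N-qj|,2\}$. This is less than $s$, since
\[
s=bm-k\ge k+2,\qquad N-qj<s,\qquad qj-N\le n-qk<s.
\]
Hence \eqref{eq:goal} holds for $3\le j\le m$, and \eqref{eq:weak} holds for $1\le j\le n-k$. The latter is trivially true for $k=0$ as well.

\paragraph{Step 4: the range $j>m$.} Let $2\le k<n$, and let $j=m+t\ge3$ with $t\ge1$. By \eqref{eq:reflect} and \eqref{eq:weak},
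\begin{equation}\label{eq:tail}
|\Lambda_j|=b^{-t}|\Lambda(m,k-t)|\le b^{-t}\max\{|s+qt|,2\}.
\end{equation}
Let $t=1$. If $m\le k$, Step 2 applies. If $m>k$, then $s\ge4$, so $s+q<bs$ and \eqref{eq:tail} gives \eqref{eq:goal}.

Let $t\ge2$. Then \eqref{eq:tail} gives \eqref{eq:goal} unless $|s+qt|\ge b^t\max\{|s|,1\}$. This requires $(b^t-1)\max\{|s|,1\}\le qt$, and the only solutions are
\[
(q,t)=(3,2),\ -1\le s\le2;\qquad (q,t)=(3,3),\ |s|\le1;\qquad (q,t)=(4,2),\ s=1.
\]
Suppose that $m\ge3$ in one of these cases. Then $k=bm-s\ge m+t-1$, and Step 2 gives \eqref{eq:goal} at the indices $m$ and $m+1$. By \eqref{eq:kappa} the bound propagates to $m+t$ provided that $bi-s\le b(n-i)$ for $i\le m+t-1$, i.e., provided that
\[
2b(m+t-1)\le N+s=bqm-(b-1)s.
\]
This holds in both cases with $t=2$. For $q=t=3$ it holds when $2m\ge8+s$.

We are left with the listed cases in which $m\le2$, or $q=t=3$ and $2m<8+s$. Recall that $n=qm-s$ and $k=bm-s\ge2$. After removing the triples in $\mathcal E$, nine values remain. They are computed from \eqref{eq:rec} and \eqref{eq:reflect}:
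\[
\begin{array}{cr@{\qquad}cr@{\qquad}cr}
(n,q,k,j)&\Lambda_j&(n,q,k,j)&\Lambda_j&(n,q,k,j)&\Lambda_j\\\hline
(6,3,4,4)&9/20&(7,3,5,5)&-7/16&(10,3,7,6)&1/32\\
(6,3,4,5)&-3/4&(8,3,5,6)&-13/56&(11,3,7,7)&37/640\\
(7,3,5,4)&1/8&(9,3,6,6)&-45/896&(7,4,5,4)&7/27
\end{array}
\]
All have absolute value less than $1$, which proves the lemma.\qed

\begin{thebibliography}{99}

\bibitem{BCIM} A.~E. Brouwer, S.~M. Cioab\u{a}, F.~Ihringer, and M.~McGinnis. The smallest eigenvalues of Hamming graphs, Johnson graphs and other distance-regular graphs with classical parameters. \emph{J. Combin. Theory Ser. B}, 133:88--121, 2018.

\bibitem{BD} R.~Bruner and S.~De Winter. Weak isometries of Hamming spaces. \emph{J. Algebra Comb. Discrete Struct. Appl.}, 3, 2016.

\bibitem{DK} S.~De Winter and M.~Korb. Weak isometries of the Boolean cube. arXiv:1411.3432, 2014.

\bibitem{GN} C.~Godsil and M.~W. Newman. Coloring an orthogonality graph. \emph{SIAM J. Discrete Math.}, 22:683--692, 2008.

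\bibitem{GRRSV} C.~Godsil, D.~E. Roberson, B.~Rooney, R.~\v{S}\'amal, and A.~Varvitsiotis. Graph homomorphisms via vector colorings. arXiv:1610.10002, 2016.

\bibitem{GR} C.~Godsil and G.~Royle. \emph{Algebraic Graph Theory}. Springer, 2001.

\bibitem{GRgeom} C.~Godsil and G.~Royle. Cores of geometric graphs. \emph{Ann. Comb.}, 15:267--276, 2011.

\bibitem{HT} G.~Hahn and C.~Tardif. Graph homomorphisms: structure and symmetry. In \emph{Graph Symmetry}, pages 107--166. Kluwer, 1997.

\bibitem{MPRR} L.~Man\v{c}inska, I.~Pivotto, D.~E. Roberson, and G.~Royle. Cores of cubelike graphs. arXiv:1808.02051, 2018.

\bibitem{NKZ} Y.~Ning, J.~H. Koolen, and X.~Zhang. On the smallest eigenvalues and quantum chromatic numbers of Hamming graphs and generalizations. arXiv:2605.28402, 2026.

\bibitem{Rob} D.~E. Roberson. Homomorphisms of strongly regular graphs. \emph{Algebraic Combinatorics}, 2:481--497, 2019.

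\bibitem{Sch} A.~Schaefer. Endomorphisms of the Hamming graph and related graphs. arXiv:1602.02186, 2016.

\end{thebibliography}

\end{document}
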